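# A short proof of the truncated octahedron theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that the regular truncated octahedron uniquely minimizes surface area among parallelohedra of given volume. The same argument shows that the regular rhombic dodecahedron is the unique minimizer among parallelohedra of the other four Fedorov types. Beyond the classical description of parallelohedra as zonotopes, the proof uses only 3×3 linear algebra and the AM–GM, Cauchy–Schwarz and Jensen inequalities. Every step can be checked by hand.

## 1. Introduction

A *parallelohedron* is a convex polytope whose translates tile $\mathbb R^3$ face to face. Write $S(P)$ for its surface area, $V(P)$ for its volume, and $\operatorname{Iso}(P)=S(P)/V(P)^{2/3}$.

**Theorem.** *Let $P\subset\mathbb R^3$ be a parallelohedron.*

**(a)** *We have*
$$\operatorname{Iso}(P)\ge \frac{3(1+2\sqrt3)}{4^{2/3}},$$
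*with equality if and only if $P$ is similar to the regular truncated octahedron.*

**(b)** *If $P$ is not combinatorially a truncated octahedron, then*
$$\operatorname{Iso}(P)\ge 3\cdot 2^{5/6},$$
*with equality if and only if $P$ is similar to the regular rhombic dodecahedron.*

The Voronoi cell of a lattice is a parallelohedron, and it determines the lattice. So, up to similarity, BCC is the unique lattice whose cell minimizes $\operatorname{Iso}$, and FCC is the unique minimizer among lattices whose cells have at most twelve facets.

### Previous results

Part (a) was conjectured by Bezdek [1, Conjecture 7.5]. Lángi [7] proved the analogue for mean width, and Joós and Lángi [6] proved (b) for zonotopes with at most four generators. Local minimality was proved by Cesaroni and Novaga [2] among Voronoi cells, and by Song [10] among all parallelohedra. To my knowledge there are two proofs of (a), both from September 2026.

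* Hales and Song [5] reduce (a) to a polynomial inequality of degree 18 in six variables, which they verify by an exact computer-assisted certificate. They treat the lower Fedorov types by separate arguments, which give the bound in (b) for rhombic and elongated dodecahedra.
* Cesaroni and Novaga [3] independently prove the theorem as stated above, in 34 pages. For (a) they use a determinantal measure on 29 bases, two inequalities for its marginals, a scalar estimate split into three ranges, and an entropy inequality. For (b) they use [6] and a determinant inequality for four-point metrics.

### What is new

The theorem is due to these authors; the contribution here is a simpler proof. Both earlier proofs compare $P$ with its affinely equivalent Voronoi cell. This leads to a determinant involving seven square roots in six variables, and bounding that determinant is the hard part of both papers.

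We avoid that determinant. In suitable coordinates, it is enough to test the facets of $P$ against directions given by a *diagonal* matrix $\Lambda$ (Lemma 1). One fixed choice of $\Lambda$ gives the inequality in (b) in one line, for all four types at once. For (a), three rank-one updates reduce the problem to three numbers $t_1,t_2,t_3$ (Lemma 2). The key new fact is that these satisfy
$$t_1t_2+t_2t_3+t_3t_1\le1$$
(Lemma 3). This tells us how to choose $\Lambda$, and a three-variable inequality (Lemma 4) finishes the proof.

The adjugate identity in (4) below appears in both [3] and [5]. Removing the linear map by a trace–determinant inequality, as in Lemma 1, follows [5, Proposition 4.2] and is in the spirit of Petty [8]. Both steps are proved here, and no result of [3] or [5] is assumed.

### Classical facts used

**(F1)** Every parallelohedron is a translate of
$$\sum_{0\le m<n\le3}[0,\beta_{mn}\,v_m\times v_n],$$
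where $\beta_{mn}\ge0$ and the vectors $v_0,\dots,v_3$ span $\mathbb R^3$ and sum to zero. This is Fedorov's classification [4], in the form given in [7, §2.1].

**(F2)** A three-dimensional zonotope $\sum_\alpha[0,g_\alpha]$ has volume $\sum_{\alpha<\beta<\gamma}|\det(g_\alpha,g_\beta,g_\gamma)|$ and surface area $2\sum_{\alpha<\beta}|g_\alpha\times g_\beta|$. See [9] or [6, Corollary 1].

**(F3)** If $B=\sum_\alpha w_\alpha u_\alpha u_\alpha^{\mathsf T}$ with $u_\alpha\in\mathbb R^3$, then the Cauchy–Binet formula for the minors of orders 3 and 2 gives
$$\det B=\sum_{\alpha<\beta<\gamma}w_\alpha w_\beta w_\gamma\det(u_\alpha,u_\beta,u_\gamma)^2,\qquad 
\operatorname{adj}B=\sum_{\alpha<\beta}w_\alpha w_\beta\,(u_\alpha\times u_\beta)(u_\alpha\times u_\beta)^{\mathsf T}.$$

## 2. Coordinates

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, the indices $m,n$ lie in $\{0,1,2,3\}$, and $e_1,e_2,e_3$ is the standard basis. Put
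$$z_0=(1,1,1),\quad z_1=(1,-1,-1),\quad z_2=(-1,1,-1),\quad z_3=(-1,-1,1).$$
These vectors sum to zero, any three of them have determinant $\pm4$, and
$$z_0\times z_i=2(e_j-e_k),\qquad z_j\times z_k=2(e_j+e_k).\tag{1}$$

In (F1) we can write $v_m=Tz_m$ with $T$ invertible, and $Tx\times Ty=(\det T)\,T^{-\mathsf T}(x\times y)$. Hence, up to translation,
$$P=LZ,\qquad Z=\sum_{i=1}^3\Big([0,a_i(e_j-e_k)]+[0,b_i(e_j+e_k)]\Big),$$
with weights $a_i,b_i\ge0$ and $|\det L|=1$. When the six weights are equal, $Z$ is the regular truncated octahedron. Positive weights do not affect the normal fan, so $P$ is combinatorially a truncated octahedron whenever all six are positive.

Consider the 15 pairs formed from the six vectors $e_j\pm e_k$. Each $z_m$ is orthogonal to three of the six vectors, and any two of those three have cross product $\pm z_m$. This accounts for 12 pairs. The other three are $(e_j-e_k)\times(e_j+e_k)=2e_i$. Accordingly, put
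$$q_0=a_1a_2+a_2a_3+a_3a_1,\qquad q_i=a_ib_j+a_ib_k+b_jb_k,\qquad d_i=4a_ib_i,$$
$$E=\sum_{m=0}^3q_m\,z_mz_m^{\mathsf T},\qquad D=\operatorname{diag}(d_1,d_2,d_3).$$
With $X=L^{-\mathsf T}$, (F2) gives
$$S(P)=2\sum_m q_m|Xz_m|+\sum_i d_i|Xe_i|.\tag{2}$$

To express the volume, let
$$A=\sum_i\Big(a_i(e_j-e_k)(e_j-e_k)^{\mathsf T}+b_i(e_j+e_k)(e_j+e_k)^{\mathsf T}\Big),$$
so that
$$A_{ii}=a_j+b_j+a_k+b_k,\qquad A_{jk}=b_i-a_i.\tag{3}$$
The cross products just listed show that any three of the six vectors have determinant $0$ or $\pm2$. So (F2) and (F3) give $\det A=2V(P)$, and
$$\operatorname{adj}A=E+D,\qquad \det(E+D)=4V(P)^2.\tag{4}$$
In particular, $E+D$ is positive definite.

These formulas give the values at the two regular bodies. Put
$$\kappa=\frac{1+2\sqrt3}{4}.$$

* *Truncated octahedron.* Take all weights equal to $1$ and $L=I$. Then $V=32$ and $S=12(1+2\sqrt3)$, so $\operatorname{Iso}^3=108\kappa^3$. This is the cube of the constant in (a).
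* *Rhombic dodecahedron.* Take $a_1=b_1=0$, the other weights equal to $1$, and $X=2^{-1/6}\operatorname{diag}(\sqrt2,1,1)$. Up to signs and a common factor, the generators of $P$ are $(1,\pm\sqrt2,0)$ and $(1,0,\pm\sqrt2)$. These are the four diagonals of a cube, so $P$ is the regular rhombic dodecahedron. Here $V=8$ and $S=24\cdot2^{-1/6}$, so $\operatorname{Iso}^3=108\sqrt2$. This is the cube of the constant in (b).

Note that
$$\kappa^3=\frac{37+30\sqrt3}{64}<\frac75<\sqrt2.\tag{5}$$

## 3. A diagonal test, and the proof of (b)

**Lemma 1.** *Let $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_i>0$ and $\lambda_1^2+\lambda_2^2+\lambda_3^2=4$. Then*
$$\operatorname{Iso}(P)^3\ge108\,\frac{\det(E\Lambda+D)}{\det(E+D)}.\tag{6}$$
*If equality holds, then the vectors $\Lambda z_m$ with $q_m>0$ and the vectors $e_i$ with $d_i>0$ are eigenvectors of the symmetric matrix $G=\Lambda(E\Lambda+D)$. If in addition $G$ is scalar, then $P$ is similar to $\Lambda^{-1}Z$.*

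*Proof.* Let $M=E\Lambda+D=(E+D\Lambda^{-1})\Lambda$. Since $E+D\Lambda^{-1}\succeq\frac12(E+D)$, we have $\det M>0$. Replacing $L$ by $OL$, with $O$ orthogonal, replaces $X$ by $OX$ and $P$ by a congruent body. By the polar decomposition, we may therefore assume that $XM$ is symmetric positive definite.

We have $|\Lambda z_m|=2$ for every $m$. Apply Cauchy–Schwarz to each term of (2), and then AM–GM to the eigenvalues of $XM$:
$$S(P)\ge\sum_mq_m\langle Xz_m,\Lambda z_m\rangle+\sum_id_i\langle Xe_i,e_i\rangle=\operatorname{tr}(XM)\ge3(\det M)^{1/3}.$$
Cubing and using (4) gives (6).

Equality in AM–GM forces $XM=cI$ for some $c>0$, that is, $X=c\,G^{-1}\Lambda$. Equality in Cauchy–Schwarz forces $Xz_m\parallel\Lambda z_m$ when $q_m>0$, and $Xe_i\parallel e_i$ when $d_i>0$. Together these give the statement about eigenvectors. If $G$ is scalar, then $L=X^{-\mathsf T}$ is a multiple of $\Lambda^{-1}$. ∎

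In both equality cases we will use the fact that non-orthogonal eigenvectors of a symmetric matrix have the same eigenvalue.

**Proof of (b).** We prove the conclusion of (b) whenever some weight vanishes. After permuting the coordinates cyclically, we may assume $d_1=0$. Take $\Lambda=\operatorname{diag}(\sqrt2,1,1)$. Then $D=D\Lambda$, so $E\Lambda+D=(E+D)\Lambda$, and (6) reads
$$\operatorname{Iso}(P)^3\ge108\det\Lambda=108\sqrt2.$$

Suppose equality holds. The eigenvectors supplied by Lemma 1 span $\mathbb R^3$, because $E+D$ is positive definite. Choose a basis from among them. It consists of three of the six vectors
$$\Lambda z_0,\ \Lambda z_1;\qquad \Lambda z_2,\ \Lambda z_3;\qquad e_2,\ e_3.$$
The three pairs shown are the only orthogonal pairs among these six. So the basis contains at most one orthogonal pair, and $G$ is scalar.

Since $G=\Lambda(\operatorname{adj}A)\Lambda$, the matrix $A$ is a multiple of $\Lambda^2=\operatorname{diag}(2,1,1)$. By (3), $a_1=b_1=0$ and $a_2=b_2=a_3=b_3$. By Lemma 1, $P$ is similar to $\Lambda^{-1}Z$, which is the regular rhombic dodecahedron of §2. The converse was checked in §2. ∎

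## 4. Three inequalities

In this section all six weights are positive. Then every $q_m$ and $d_i$ is positive, and $E$ is positive definite.

**Lemma 2.** *If $\lambda_i\ge1$ and $t_i^2\ge d_i(E^{-1})_{ii}$ for $i=1,2,3$, then*
$$\frac{\det(E\Lambda+D)}{\det(E+D)}\ge\prod_{i=1}^3\frac{\lambda_i+t_i^2}{1+t_i^2}.$$

*Proof.* The left side equals $\lambda_1\lambda_2\lambda_3\det(E+D\Lambda^{-1})/\det(E+D)$. Pass from $E+D$ to $E+D\Lambda^{-1}$ by changing one diagonal entry at a time. Step $i$ replaces $F+d_ie_ie_i^{\mathsf T}$ by $F+\lambda_i^{-1}d_ie_ie_i^{\mathsf T}$, where $F$ is $E$ plus a nonnegative diagonal matrix.

Since $F\succeq E$, we have $F^{-1}\preceq E^{-1}$, and so $x:=d_i(F^{-1})_{ii}\le t_i^2$. Also $\det(F+se_ie_i^{\mathsf T})=(1+s(F^{-1})_{ii})\det F$. Hence step $i$, together with the factor $\lambda_i$, contributes
$$\lambda_i\,\frac{1+x/\lambda_i}{1+x}=1+\frac{\lambda_i-1}{1+x}\ge1+\frac{\lambda_i-1}{1+t_i^2}=\frac{\lambda_i+t_i^2}{1+t_i^2}.\qquad∎$$

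The next lemma says that the parallelogram facets cannot be too large relative to the hexagonal ones.

**Lemma 3.** *The numbers $t_i=\sqrt{d_i(E^{-1})_{ii}}$ satisfy $t_1t_2+t_2t_3+t_3t_1\le1$.*

*Proof.* Write $q_{mn}=q_m+q_n$, and let $\sigma_1$ and $\sigma_3$ be the first and third elementary symmetric polynomials in $q_0,\dots,q_3$. By (F3) and (1), $\det E=16\sigma_3$ and $(\operatorname{adj}E)_{ii}=4q_{0i}q_{jk}$. Hence $\sigma_3t_i^2=a_ib_i\,q_{0i}q_{jk}$, and
$$\sigma_3\,t_it_j=\sqrt{a_ib_ia_jb_j\,R},\qquad\text{where } R=q_{0i}\,q_{jk}\,q_{0j}\,q_{ik}.$$

Let $\pi_m$ be the product of the three pair sums that do not involve the index $m$:
$$\pi_0=q_{12}\,q_{23}\,q_{31},\qquad \pi_k=q_{0i}\,q_{0j}\,q_{ij}.$$
Then $\pi_0\pi_k=q_{ij}^2R$ and $\pi_i\pi_j=q_{0k}^2R$. So the inequality $2\sqrt{xy}\le x+y$ gives
$$2q_{ij}\,\sigma_3t_it_j\le a_ia_j\,\pi_0+b_ib_j\,\pi_k,\qquad\quad 2q_{0k}\,\sigma_3t_it_j\le a_ib_j\,\pi_i+a_jb_i\,\pi_j.$$

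Add these two inequalities and sum over the three cyclic permutations. On the left, $q_{ij}+q_{0k}=\sigma_1$. On the right, the coefficient of $\pi_m$ is exactly $q_m$, by the definition of $q_m$. Therefore
$$2\sigma_1\sigma_3\,(t_1t_2+t_2t_3+t_3t_1)\le\sum_mq_m\pi_m=2\sigma_1\sigma_3.$$
The last equality holds because both sides consist of the monomials of type $q_0^2q_1q_2$, each with coefficient $2$, and of $q_0q_1q_2q_3$ with coefficient $8$. ∎

**Lemma 4.** *Let $t_1,t_2,t_3>0$ satisfy $t_1t_2+t_2t_3+t_3t_1=1$, and put $\lambda_i=\sqrt{1+t_jt_k}$. Then*
$$\prod_{i=1}^3\frac{\lambda_i+t_i^2}{1+t_i^2}\ge\kappa^3,$$
*and equality implies $\lambda_1=\lambda_2=\lambda_3$.*

*Proof.* Put $y_i=t_jt_k=\lambda_i^2-1$, so that $y_1+y_2+y_3=1$. Then
$$p:=y_1y_2+y_2y_3+y_3y_1\le\tfrac13,\qquad y_1y_2y_3\le\tfrac1{27},\qquad \sum_iy_i^2=1-2p.$$
Let $w_i=y_i(1+t_i^2)=y_i+y_jy_k$. By Cauchy–Schwarz,
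$$\Big(\sum_i\lambda_iw_i\Big)^2\le\Big(\sum_iw_i\Big)\Big(\sum_i(1+y_i)w_i\Big)=(1+p)(2-p+3y_1y_2y_3)\le(1+p)\Big(\frac{19}9-p\Big)\le\frac{64}{27}.\tag{7}$$
The last step holds because the quadratic is strictly increasing for $p\le\frac13$.

Now write
$$\frac{\lambda_i+t_i^2}{1+t_i^2}=\frac{1+u_i}{1-u_i},\qquad u_i=\frac{\lambda_i-1}{(\lambda_i-1)+2(1+t_i^2)}\in(0,1).$$
Since $y_i=(\lambda_i-1)(\lambda_i+1)$, we have $y_i^2/u_i=y_i^2+2(1+\lambda_i)w_i$. Summing and using (7),
$$\sum_i\frac{y_i^2}{u_i}=(1-2p)+2(1+p)+2\sum_i\lambda_iw_i\le3+\frac{16}{3\sqrt3}.$$
By Cauchy–Schwarz again, $\big(\sum u_i\big)\big(\sum y_i^2/u_i\big)\ge\big(\sum y_i\big)^2=1$. So the mean of the $u_i$ is at least $u_*=\sqrt3/(16+9\sqrt3)$.

The function $\log\frac{1+u}{1-u}=2(u+u^3/3+\cdots)$ is convex and strictly increasing on $(0,1)$. Jensen's inequality therefore gives
$$\prod_i\frac{1+u_i}{1-u_i}\ge\Big(\frac{1+u_*}{1-u_*}\Big)^3=\Big(\frac{8+5\sqrt3}{8+4\sqrt3}\Big)^3=\kappa^3.$$
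Equality requires equality in (7). This forces $p=\frac13$, and hence $y_1=y_2=y_3$. ∎

## 5. Proof of (a)

If some weight vanishes, then §3 and (5) give $\operatorname{Iso}(P)^3\ge108\sqrt2>108\kappa^3$. So assume that all six weights are positive.

Multiply the numbers $t_i$ of Lemma 3 by a common factor, at least $1$, so that $t_1t_2+t_2t_3+t_3t_1=1$. Put $\lambda_i=\sqrt{1+t_jt_k}$. Then $\lambda_i\ge1$ and $\sum\lambda_i^2=4$. Lemmas 1, 2 and 4 give, in turn,
$$\operatorname{Iso}(P)^3\ \ge\ 108\,\frac{\det(E\Lambda+D)}{\det(E+D)}\ \ge\ 108\prod_{i=1}^3\frac{\lambda_i+t_i^2}{1+t_i^2}\ \ge\ 108\,\kappa^3.$$
This is the inequality in (a).

Suppose equality holds. By Lemma 4, $\Lambda=\lambda I$ is scalar. By Lemma 1, the vectors $z_0,\dots,z_3$ are eigenvectors of $G=\lambda^2E+\lambda D$. They span $\mathbb R^3$ and no two are orthogonal. So $G$ is scalar, and $P$ is similar to $Z$.

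Since $G$ and $D$ are diagonal, so is $E$. All diagonal entries of $E$ equal $q_0+q_1+q_2+q_3$, so $E$ is scalar. Hence $D$, $\operatorname{adj}A=E+D$ and $A$ are scalar too. By (3), the six weights are equal, so $Z$ is the regular truncated octahedron. The converse was checked in §2. ∎
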